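\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\nyes}{\nu_{\rm yes}}
\newcommand{\nno}{\nu_{\rm no}}

\title{Quantum Group Testing with Arbitrary Monotone Tests,\\ and the Cost of Distribution-Free Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
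Classically, testing whether a Boolean function is a $k$-junta takes $\widetilde\Theta(k)$ queries, whether distance is measured under the uniform distribution or under an arbitrary unknown one. Under the uniform distribution, Ambainis, Belovs, Regev and de Wolf obtained a quadratic quantum speed-up. We prove that this speed-up does not extend: distribution-free junta testing needs $\widetilde\Omega(k^{3/4})$ quantum queries, even if the tester can prepare the distribution coherently and the function is promised to be monotone. For monotone functions we give a matching tester with $\tO((k/\eps)^{3/4})$ queries.

The tester rests on a generalization of quantum group testing from the OR function to \emph{every} monotone test. Given an unknown monotone function of $k$ hidden variables, we find a certificate consisting only of those variables with $\tO(\sqrt k)$ queries, which is optimal up to logarithmic factors. The analysis uses an operator form of the Margulis--Russo formula.
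\end{abstract}

\section{Introduction}

\subsection{Quantum junta testing}

A Boolean function is a \emph{$k$-junta} if at most $k$ of its variables are relevant. A junta tester queries $f$ and must tell $k$-juntas from functions that disagree with every $k$-junta on an $\eps$ fraction of the inputs. For constant $\eps$ the classical query complexity is $\widetilde\Theta(k)$~\cite{CG04,Bla09}. Ambainis, Belovs, Regev and de Wolf~\cite{ABRW16} gave a quantum tester with $\tO(\sqrt{k/\eps})$ queries, built on a quantum algorithm for gapped group testing. Bun, Kothari and Thaler~\cite{BKT20} proved a nearly matching lower bound, and the remaining logarithms were recently removed~\cite{BGY26,KMSS26}. So the quantum complexity is known exactly when inputs are weighted uniformly.

The inputs that matter in an application are rarely uniform. As in PAC learning, one would like to measure distance under whatever distribution generates the data. This paper asks how much of the quantum speed-up survives in that setting.

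\subsection{Group testing}

In group testing there is a hidden set $J\subseteq[n]$ of at most $k$ items, and a test on $S\subseteq[n]$ reports whether $S$ meets $J$. Belovs~\cite{Bel15} showed that $O(\sqrt k)$ quantum tests identify $J$. His algorithm and the gapped version in~\cite{ABRW16} are solutions to the adversary bound that are tailored to the OR function. We let the test be any monotone rule, unknown to the algorithm.

\begin{quote}
{\bf Monotone group testing.} Given queries to a monotone $g\colon 2^{[n]}\to\{0,1\}$ with $g(\emptyset)=0$ and at most $k$ relevant variables, find a set $W$ of \emph{relevant} variables such that $g([n]\setminus W)=0$.
\end{quote}

We call any $W$ with $g([n]\setminus W)=0$ a \emph{certificate}: once $W$ is set aside, no test is positive. For the OR function the only solution is $W=J$. Other special cases are threshold group testing~\cite{Dam06} and finding a transversal of a hidden hypergraph on $k$ vertices. Classically, repeated binary search solves the problem with $O(k\log n)$ queries; see~\cite{BKLT22} for related work on certification. We show in Section~\ref{sec:gt} that $\tO(\sqrt k)$ quantum queries suffice for every monotone $g$.

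\paragraph{The algorithm.} We rotate all $n$ qubits slowly from $\ket0$ to $\ket1$, and check at random moments that the test is still negative. Irrelevant qubits never notice the checks. Relevant qubits are held back by the Zeno effect. Steering a state by measurements is an old idea~\cite{KWH95,CDF02}, and Poisson-distributed times were used for it in~\cite{CR24}.

\paragraph{An exact identity.} The usual Zeno estimate involves the norm of the commutator between the rotation and the test. That norm is $\sqrt k$ for OR, but of order $k$ for majority, where the estimate gives no speed-up. We replace it by an identity. With checks at rate $\Gamma$, the probability that a check fails is, up to boundary terms, \emph{exactly} $1/\Gamma$ times the expected number of relevant variables that the run reveals. Hence $\Gamma=O(k)$ is always enough, and a run with smaller $\Gamma$ either tends to succeed or reveals many variables.

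\paragraph{The square root.} The procedure stops at its first failed check. Lin and Lin~\cite{LL16} showed that procedures of this kind can be sped up quadratically. We need a high-precision version of their theorem, which we prove in Section~\ref{sec:fast} using the catalyst technique of~\cite{BJY24}.

\subsection{Distribution-free junta testing}

We say that $f$ is \emph{$\eps$-far} from $k$-juntas under a distribution $\cD$ if $\Pr_{x\sim\cD}[f(x)\ne h(x)]\ge\eps$ for all $k$-juntas $h$.

\begin{quote}
{\bf Distribution-free junta testing.} Given queries to $f$ and a sampler for an unknown $\cD$, distinguish $k$-juntas from functions that are $\eps$-far from $k$-juntas under $\cD$.
\end{quote}

The problem goes back to Halevy and Kushilevitz~\cite{HK07}. Liu et al.~\cite{LCSSX18} gave the first tester with polynomially many queries, and Bshouty~\cite{Bsh19} reached $\tO(k/\eps)$. Classically, then, an arbitrary distribution costs at most logarithmic factors more than the uniform one. The best quantum tester, due to Belovs~\cite{Bel19}, makes $O(k/\eps)$ queries. To our knowledge, no quantum lower bound beyond the uniform $\Omega(\sqrt k)$ was known.

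\medskip\noindent
{\bf Main theorem (informal).} Distribution-free $k$-junta testing requires $\widetilde\Omega(k^{3/4})$ quantum queries. If $f$ is promised to be monotone, the quantum query complexity for constant $\eps\le1/3$ is $\widetilde\Theta(k^{3/4})$.
\medskip

Thus quantum computation separates two testing problems that are classically equally hard. We do not settle the complexity without the monotonicity promise: it lies between $\widetilde\Omega(k^{3/4})$ and $O(k)$.

Both bounds reflect the same trade-off. A tester has to count the variables that occur in certificates of random samples, and quantum counting of this kind takes about $\sqrt k$ looks at a sample. Suppose that each sample is surrounded by $c$ ``decoy'' variables, which must be located before anything else becomes visible. This takes $\sqrt c$ queries per look, so $\sqrt{kc}$ in total. Alternatively, the tester can learn all $k$ decoys beforehand, $c$ at a time, with $k/\sqrt c$ queries. The two costs meet at $c=\sqrt k$, where they equal $k^{3/4}$. Our upper bound shows that monotone functions present no other obstacle, and our lower bound shows that this obstacle cannot be avoided.

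\subsection{Organization}

Section~\ref{sec:gt} states the group testing theorem and analyzes a slow version of the algorithm. Section~\ref{sec:tester} derives the junta tester. Section~\ref{sec:fast} gives the quadratically faster implementation and so completes the upper bounds. Section~\ref{sec:lower} proves the lower bound and does not depend on Sections~\ref{sec:gt}--\ref{sec:fast}.

\section{Preliminaries}

We identify subsets of $[n]$ with strings in $\{0,1\}^n$. For a projector $P$ we write $P^\perp=I-P$. The notations $\tO$ and $\widetilde\Omega$ hide polylogarithmic factors in $k$ and $1/\eps$, never in $n$.

\subsection{The model}

A query to $f$ is a controlled application of $\ket x\mapsto(-1)^{f(x)}\ket x$. A \emph{sampler} for $\cD$ is a unitary $U$ such that measuring a designated register of $U\ket0$ gives a sample from $\cD$. It is \emph{clean} if $U\ket0=\sum_x\sqrt{\cD(x)}\ket x$. Each controlled use of $U$ or $U^{-1}$ counts as a query. A tester must be correct with probability at least $2/3$ whichever sampler it is given. Our upper bound works with arbitrary samplers, and our lower bound holds even for clean ones.

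\subsection{Tools}

The first tool abstracts the counting step of the junta tester in~\cite{ABRW16}.

\begin{thm}[Union size testing~\cite{BGY26}]\label{thm:union}
Let $k\ge1$ and $0<\delta<1/32$. Given a sampler for a random subset $X$ of a finite set, $O(\sqrt{k/\delta})$ uses of the sampler and its inverse distinguish the following cases with bounded error: some set of size at most $k$ contains $X$ with probability~$1$; or every such set fails to contain $X$ with probability at least $\delta$.
\end{thm}

\begin{lem}[Amplitude estimation~\cite{BHMT02}]\label{lem:ae}
Given a sampler for a random bit, $O(1/\sqrt\delta)$ uses of it and its inverse distinguish mean at most $\delta$ from mean at least $2\delta$ with bounded error.
\end{lem}

\begin{thm}[Small-range distributions~\cite{Zha12}]\label{thm:sr}
Let $\mu$ be a distribution. Draw one oracle by choosing all its values independently from $\mu$. Draw another by taking $R$ independent samples from $\mu$ and giving each input one of them, chosen independently and uniformly. A $q$-query quantum algorithm distinguishes the two oracles with advantage $O(q^3/R)$.
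\end{thm}

\begin{lem}[Hybrid argument~\cite{BBBV97}]\label{lem:bbbv}
Suppose $f$ and $f'$ agree outside a set $B$. Let $m_t$ be the probability that the $t$-th query of an algorithm run with $f$ would be found in $B$ if measured. Then the final states of the runs with $f$ and with $f'$ are within distance $2\sum_t\sqrt{m_t}$.
\end{lem}

A function has \emph{bandwidth} $B$ if it is a finite linear combination of functions $\alpha\mapsto e^{\mathrm i\xi\alpha}$ with real $|\xi|\le B$. For such a function $p$, Bernstein's inequality~\cite{Boa54} gives $\sup_{\mathbb R}|p^{(m)}|\le B^m\sup_{\mathbb R}|p|$.

\section{Group testing with a monotone test}\label{sec:gt}

Throughout this section $g\colon2^{[n]}\to\{0,1\}$ is monotone, $g(\emptyset)=0$, and the set $J$ of relevant variables has size at most $k$.

\begin{thm}\label{thm:gt}
For all $k,\Gamma\ge1$ and $0<\eta<1/2$ there is a quantum algorithm that makes at most $\sqrt\Gamma\cdot\polylog(k\Gamma/\eta)$ queries on every oracle. For every $g$ as above, its output $W$ satisfies $W\subseteq J$ with certainty, and
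\[
\Pr[W\text{ is not a certificate}]\le\frac{2\,\E|W|}{\Gamma}+\eta .
\]
\end{thm}

Take $\Gamma=8k$ and $\eta=1/12$. Since $|W|\le k$, we get the following.

\begin{cor}\label{cor:gt}
Monotone group testing can be solved with $\tO(\sqrt k)$ quantum queries.
\end{cor}

The error can be made small by repetition, because one query verifies a certificate. The bound is optimal up to logarithmic factors: for the OR of $k$ out of $k+1$ variables, the task is unstructured search. As an application, we can learn any threshold junta; the thresholds $1$ and $k/2$ were treated in~\cite{Bel15}.

\begin{cor}
If $1\le\ell\le k=|J|$ are known and $g(S)=1$ iff $|S\cap J|\ge\ell$, then $J$ can be found with $\tO(\sqrt k)$ quantum queries.
\end{cor}

\begin{proof}
A certificate for $g$ contains at least $k-\ell+1$ elements of $J$. A certificate for $S\mapsto1-g([n]\setminus S)$ contains at least $\ell$. So two uses of Corollary~\ref{cor:gt} find at least half of $J$. If $v<k$ variables have been found, fix $\min\{v,\ell-1\}$ of them to $1$ and the others to $0$. This leaves a non-constant threshold function of the remaining $k-v$ variables, and $O(\log k)$ such rounds find them all.
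\end{proof}

\subsection{An operator form of the Margulis--Russo formula}

On $n$ qubits, let
\[
A=\sum_{j}\ket0\bra1_j,\qquad K=A^*-A,\qquad N=\sum_j\ket1\bra1_j .
\]
The unitary $U_\theta=e^{\theta K}$ acts on every qubit by $\ket0\mapsto\cos\theta\ket0+\sin\theta\ket1$ and $\ket1\mapsto-\sin\theta\ket0+\cos\theta\ket1$. Let $\Pi$ project onto the span of the $\ket S$ with $g(S)=0$. For $s\in[-\infty,+\infty]$ define
\[
\theta(s)=\arctan e^s,\qquad P_s=U_{\theta(s)}^*\,\Pi\,U_{\theta(s)} .
\]
Note that $\theta'(s)=\sin\theta\cos\theta$. The reflection $2P_s-I$ costs one query.

\begin{obs}\label{obs}
The projector $P_s$ acts as the identity on the qubits outside $J$. Since the part of $K$ on $J$ has norm at most $k$, we have $\|P_s-P_{s'}\|\le2k|\theta(s)-\theta(s')|$. Also, $P_{-\infty}\ket\emptyset=\ket\emptyset$. Finally, $U_{\pi/2}\ket W=\pm\ket{[n]\setminus W}$, so $P_{+\infty}$ projects onto the span of the certificates.
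\end{obs}

\begin{lem}\label{lem:russo}
For every real $s$,
\begin{equation}\label{eq:russo}
P_sNP_s+P_s^\perp NP_s^\perp-N=\frac{d}{ds}P_s^\perp .
\end{equation}
\end{lem}

The expectation of~\eqref{eq:russo} in the state $\ket\emptyset$ is the Margulis--Russo formula~\cite{Mar74,Rus81}, which expresses the slope of $\Pr[g=1]$ through the total influence. The lemma says that the same relation holds in every state.

\begin{proof}
Write $\theta=\theta(s)$, and conjugate both sides by $U_\theta$. The operator $N'=U_\theta NU_\theta^*$ is a diagonal matrix minus $\sin\theta\cos\theta\,(A+A^*)$. By monotonicity, removing an element from a negative set leaves it negative. Thus $\Pi^\perp A\Pi=0$ and $\Pi A^*\Pi^\perp=0$. The left-hand side becomes
\[
-\Pi N'\Pi^\perp-\Pi^\perp N'\Pi=\sin\theta\cos\theta\,\bigl(\Pi A\Pi^\perp+\Pi^\perp A^*\Pi\bigr).
\]
The right-hand side becomes $\theta'(s)\bigl(\Pi^\perp K\Pi-\Pi K\Pi^\perp\bigr)$, which is the same operator.
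\end{proof}

\subsection{A slow algorithm}

\begin{alg}[Parameters $\Gamma,\sigma>0$]\label{alg:slow}\mbox{}
\begin{enumerate}\itemsep0pt
\item Prepare $\ket\emptyset$. Draw times $s_1<s_2<\cdots$ from a Poisson process of rate $\Gamma$ on $[-\sigma,\sigma]$.
\item For $m=1,2,\dots$, measure $\{P_{s_m},P_{s_m}^\perp\}$. The second outcome is an \emph{alarm}, and ends this step.
\item Whether or not there was an alarm, measure in the standard basis and output the result $W$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:slow}
Algorithm~\ref{alg:slow} always outputs $W\subseteq J$, and
\[
\Pr[W\text{ is not a certificate}]\le\E|W|/\Gamma+4ke^{-\sigma}.
\]
\end{lem}

\begin{proof}
The qubits outside $J$ stay in the state $\ket0$, so $W\subseteq J$.

Let $\rho_s$ be the unnormalized density matrix of the runs with no alarm up to time $s$, averaged over the Poisson process. Then $\rho_{-\sigma}=\ket\emptyset\bra\emptyset$ and $\dot\rho_s=\Gamma(P_s\rho_sP_s-\rho_s)$. The runs with an alarm in $[s,s+ds]$ have state $\Gamma P_s^\perp\rho_sP_s^\perp\,ds$. With all integrals over $[-\sigma,\sigma]$, we get
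\begin{align*}
\E|W|&=\tr(N\rho_\sigma)+\Gamma\int\tr(NP_s^\perp\rho_sP_s^\perp)\,ds\\
&=\Gamma\int\tr\bigl(\rho_s(P_sNP_s+P_s^\perp NP_s^\perp-N)\bigr)\,ds
=\Gamma\int\tr\Bigl(\rho_s\frac{d}{ds}P_s^\perp\Bigr)\,ds .
\end{align*}
Here the second equality uses $\tr(N\rho_{-\sigma})=0$ and the equation for $\dot\rho_s$, and the third is Lemma~\ref{lem:russo}. We now integrate by parts. The quantity $-\tr(\dot\rho_sP_s^\perp)=\Gamma\tr(\rho_sP_s^\perp)$ is the probability density of an alarm at time $s$, so
\[
\frac{\E|W|}\Gamma=\Pr[\text{alarm}]+\tr(\rho_\sigma P_\sigma^\perp)-\tr(\rho_{-\sigma}P_{-\sigma}^\perp).
\]
The output fails to be a certificate with probability at most $\Pr[\text{alarm}]+\tr(\rho_\sigma P_{+\infty}^\perp)$. By Observation~\ref{obs}, both $\|P_\sigma-P_{+\infty}\|$ and $\tr(\rho_{-\sigma}P_{-\sigma}^\perp)$ are at most $2ke^{-\sigma}$. The lemma follows.
\end{proof}

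This algorithm makes about $2\sigma\Gamma$ queries. In Section~\ref{sec:fast} we reduce that to roughly its square root, which proves Theorem~\ref{thm:gt}.

\section{Quantum algorithm for distribution-free junta testing}\label{sec:tester}

\begin{thm}\label{thm:upper}
For monotone $f\colon\{0,1\}^n\to\{0,1\}$, distribution-free $k$-junta testing can be solved with $\tO((k/\eps)^{3/4})$ quantum queries. Only $O(\sqrt{k/\eps})$ of them go to the sampler.
\end{thm}

Write $x^{S\to b}$ for $x$ with all bits in $S$ set to $b$. For an input $x$ and a set $V\subseteq[n]$, define
\[
g_{x,V}(S)=f\bigl(x^{(S\setminus V)\to1}\bigr)-f\bigl(x^{(S\setminus V)\to0}\bigr).
\]
As $f$ is monotone, $g_{x,V}$ is a monotone Boolean function with $g_{x,V}(\emptyset)=0$. Its relevant variables are relevant for $f$ and lie outside $V$. A query to it costs $O(1)$ queries to $f$. If $W$ is a certificate for $g_{x,V}$, then $f$ is constant on the inputs that agree with $x$ on $V\cup W$.

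Put $\Gamma=\sqrt{k/\eps}$, $\eta=\eps/80$ and $T=\lceil160k/(\eps\Gamma)\rceil$. The subroutine $\mathsf{Extend}(V)$ samples $x\sim\cD$, runs Theorem~\ref{thm:gt} on $g_{x,V}$ to get $W$, and outputs $V\cup W$. With one more query it checks whether $W$ is a certificate, and reports \emph{failure} if not. Let $\varphi(V)$ be the probability of failure. By deferring all measurements, we may use $\mathsf{Extend}(V)$ as a sampler.

\begin{alg}[Junta tester]\mbox{}
\begin{enumerate}\itemsep0pt
\item Pick $\tau\in\{0,\dots,T-1\}$ uniformly. Starting from $V=\emptyset$, replace $V$ by $\mathsf{Extend}(V)$, $\tau$ times.
\item Use Lemma~\ref{lem:ae} to distinguish $\varphi(V)\le\eps/4$ from $\varphi(V)\ge\eps/2$. Reject in the latter case.
\item Apply Theorem~\ref{thm:union} to the output of $\mathsf{Extend}(V)$, with size bound $k$ and $\delta=\min\{\eps/2,1/64\}$. Accept in the first case of that theorem, and reject in the second.
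\end{enumerate}
Steps 2 and 3 are each amplified to error at most $1/20$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The tester calls $\mathsf{Extend}$ or its inverse $O(\sqrt{k/\eps})$ times. Each call uses the sampler once and makes $\tO(\sqrt\Gamma)$ queries to $f$. This gives the stated complexity.

Suppose $f$ is a $k$-junta with relevant set $J$. Let $V_t$ be the value of $V$ after $t$ extensions. The sets $V_t$ are nested subsets of $J$, and Theorem~\ref{thm:gt} gives
\[
\E\,\varphi(V_t)\le\frac2\Gamma\,\E\bigl[|V_{t+1}|-|V_t|\bigr]+\eta .
\]
Averaging over $t<T$, we get $\E\,\varphi(V_\tau)\le2k/(\Gamma T)+\eta\le\eps/40$. So $\varphi(V_\tau)\le\eps/4$ with probability at least $9/10$. The set sampled in Step~3 is always contained in $J$. Hence the tester accepts with probability at least $4/5$.

Now suppose $f$ is $\eps$-far from $k$-juntas under $\cD$, and fix the set $V$ obtained in Step~1. If $\varphi(V)\ge\eps/2$, then Step~2 rejects with probability at least $19/20$. Otherwise, take any set $Y$ of at most $k$ variables, and consider the $k$-junta $h(x)=f(x^{([n]\setminus Y)\to0})$. If $\mathsf{Extend}(V)$ does not fail and its output is contained in $Y$, then $f(x)=h(x)$ for the sampled $x$. Since $\Pr[f(x)\ne h(x)]\ge\eps$, the output is not contained in $Y$ with probability at least $\eps/2$. Hence Step~3 rejects with probability at least $19/20$.
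\end{proof}

\section{Efficient implementation}\label{sec:fast}

The expectation $\E|W|$ in Theorem~\ref{thm:gt} may be dominated by rare outcomes. So a simulation of Algorithm~\ref{alg:slow} with constant additive error would not suffice. The next lemma preserves the probability of each outcome up to a constant \emph{factor}, apart from an exponentially small error.

\begin{lem}\label{lem:fast}
Let $P_1,\dots,P_M$ be projectors on a space $\cH$, and suppose that one query applies $2P_m-I$ controlled on $m$. For a unit vector $\psi\in\cH$, put
\[
\phi_m=P_m^\perp P_{m-1}\cdots P_1\psi\quad(m\in[M]),\qquad\phi_{M+1}=P_M\cdots P_1\psi .
\]
There are numbers $\lambda_m\in[\sqrt{3/4},1]$ and an algorithm with $O(\sqrt M\log(1/\delta))$ queries that, given $\psi$, does the following up to error $\delta$ in trace distance. For each $m\in[M+1]$ it outputs $m$ together with the unnormalized state $\lambda_m\phi_m$, and with the remaining probability it aborts. It acts on $\cH$ only through the queries.
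\end{lem}

\begin{proof}
Let $\zeta^2=1/(2\sqrt M)$, $z=\sqrt{1-\zeta^2}$ and $\lambda=2z/(1+z^2)$. Then $1-\lambda^2=\zeta^4/(1+z^2)^2\le1/(4M)$, so $\lambda^{2M}\ge3/4$.

We work in a direct sum of copies of $\cH$, namely $R$ \emph{slots} and $M$ \emph{cells}. For $r=1,\dots,R$, round $r$ has two steps. First, one query applies $2P_m-I$ to cell $m$, for all $m$. Then, for $m=1,\dots,M$ in turn, the orthogonal matrix
\[
\begin{pmatrix}z&\zeta\\\zeta&-z\end{pmatrix}
\]
is applied to the pair (slot $r$, cell $m$). Define $\psi_0=\psi$ and
\[
\psi_m=\lambda P_m\psi_{m-1},\qquad c_m=\zeta\Bigl(\frac{P_m}{1+z^2}+\frac{P_m^\perp}{1-z^2}\Bigr)\psi_{m-1}.
\]
On the eigenspace where $2P_m-I$ has eigenvalue $o=\pm1$, we have $c_m=\zeta\psi_{m-1}/(1+oz^2)$. Therefore, on that eigenspace,
\[
z\psi_{m-1}+\zeta\cdot ozc_m=\frac{z(1+o)}{1+oz^2}\,\psi_{m-1}=\psi_m,\qquad\zeta\psi_{m-1}-z\cdot ozc_m=c_m .
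\]
So if a round begins with $\psi_0$ in its slot and $zc_m$ in each cell $m$, it ends with $\psi_M$ in its slot and $c_m$ in each cell $m$.

Consider the initial vector with $\zeta z^{R-r}\psi_0$ in slot $r$ and $\zeta z^Rc_m$ in cell $m$. By induction and linearity, after the $R$ rounds slot $r$ holds $\zeta z^{R-r}\psi_M$, and cell $m$ holds
\[
\zeta c_m=\sqrt{1-\lambda^2}\,P_m\psi_{m-1}+P_m^\perp\psi_{m-1}.
\]
Note that $\sum_m\|\zeta c_m\|^2=\sum_m(\|\psi_{m-1}\|^2-\|\psi_m\|^2)\le1$, and that $\sum_r\zeta^2z^{2(R-r)}=1-z^{2R}$. Hence this initial vector is within $2z^R$ of the unit vector that has proportional slots and empty cells. The algorithm prepares the latter, which needs no queries, and runs the $R$ rounds.

Finally, it measures which slot or cell is occupied. If it is a slot, it outputs $M+1$; the state is $\psi_M=\lambda^M\phi_{M+1}$. If it is cell $m$, it measures $\{P_m,P_m^\perp\}$ with one query and aborts on the first outcome. On the second it outputs $m$; the state is $P_m^\perp\psi_{m-1}=\lambda^{m-1}\phi_m$. The total error is $O(z^R)$, and $z^R\le e^{-R/(4\sqrt M)}$.
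\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gt}]
Let $\delta=(\eta/Ck)^2$ for a large constant $C$, and let $\sigma=\ln(k/\delta)$. Choose $M=O(\Gamma\sigma)$ so that the Poisson process has more than $M$ points with probability at most $\delta$. Let $p$ be the output distribution of Algorithm~\ref{alg:slow}.

One \emph{attempt} draws the times $s_m$, to a finite precision that costs at most $\delta$ in total variation. It aborts if there are more than $M$ of them, and otherwise pads the list of projectors $P_{s_m}$ with identities. It applies Lemma~\ref{lem:fast} to $\ket\emptyset$ and, unless this aborts, measures in the standard basis. Up to total variation $O(\delta)$, an attempt outputs $W$ with probability $p'(W)\in[\frac34p(W),p(W)]$ and aborts otherwise.

We make up to $O(\log(1/\delta))$ attempts and return the first output, or $\emptyset$ if all abort. The number of queries is as claimed. The $n$ qubits are touched only by reflections $2P_s-I$, so $W\subseteq J$ holds exactly.

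The output distribution is within $O(\delta\log(1/\delta))$ of the normalization $p''$ of $p'$, and $\frac34p\le p''\le\frac43p$. By Lemma~\ref{lem:slow},
\[
\Pr_{p''}[W\text{ is not a certificate}]\le\frac43\Bigl(\frac{\E_p|W|}\Gamma+4\delta\Bigr)\le\frac{16}9\cdot\frac{\E_{p''}|W|}\Gamma+6\delta .
\]
Since $|W|\le k$ and $\Gamma\ge1$, passing from $p''$ to the true distribution changes each side by $O(k\delta\log(1/\delta))$. For large $C$ the total additive term is at most $\eta$.
\end{proof}

\section{Quantum lower bound for distribution-free junta testing}\label{sec:lower}

\begin{thm}\label{thm:lower}
For all large $k$, distribution-free $k$-junta testing with $\eps=1/3$ requires more than $k^{3/4}/\ln^{15}k$ quantum queries. This holds for monotone functions of $O(k\log^3k)$ variables and clean samplers.
\end{thm}

Each sample will come with a few \emph{gate} variables that determine its label, and about $\sqrt k$ \emph{decoys} taken from a hidden pool. The junta and the non-junta differ only in the frequencies with which variables serve as gate variables. To see a gate, the tester has to flip many variables without flipping a decoy. We first show that it cannot do this by learning the pool. We then show that, without the pool, each query is worth only about $k^{-1/4}$ of a look at the gates. Moment matching finishes the proof.

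A quantity is \emph{negligible} if it is $k^{-\omega(1)}$. We ignore rounding, and put
\[
L=\ln k,\qquad w=L^2,\qquad n=kL^3,\qquad\varrho=\frac1{2L^3},\qquad\gamma=\frac1{\sqrt k}.
\]
Assume for contradiction that some tester makes $q\le k^{3/4}/L^{15}$ queries.

\subsection{The hard instances}

The frequencies come from two distributions with matching moments, as in lower bounds for support size~\cite{WY19,BGY26,KMSS26}.

\begin{lem}\label{lem:priors}
There are distributions $\nyes$ and $\nno$ on $[0,L^8/k]$ such that:
\begin{itemize}\itemsep0pt
\item[(a)] their first $L$ moments agree, and their mean is $(1+o(1))w/n$;
\item[(b)] $\Pr_{x\sim\nyes}[x\ne0]=O(L^{-4})$;
\item[(c)] $\E_{x\sim\nno}\bigl[x\cdot1_{x>w/n}\bigr]=O(L^{-3}w/n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_0=w/n=1/(kL)$, $h_1=L^4h_0$ and $h_2=L^3h_1$. Take the $L+3$ nodes $0$, $h_0$, $h_1$, and $j^2h_2$ for $j\in[L]$. Define $\nu(0)=1$ and, for the other nodes,
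\[
\nu(x)=-\prod_{x'\ne0,x}\frac{x'}{x'-x},
\]
where $x'$ runs over the nodes. By Lagrange interpolation at $0$, we have $\sum_x\nu(x)p(x)=0$ for every polynomial $p$ of degree at most $L+1$.

As $\sum_jj^{-2}$ converges, $\nu(h_0)=-1+o(1)$ and $\nu(h_1)=(1+o(1))L^{-4}$. Also,
\[
\prod_{j'\in[L]\setminus\{j\}}\frac{j'^2}{|j'^2-j^2|}=\frac{2\,(L!)^2}{(L-j)!\,(L+j)!}\le2,
\qquad\text{so}\qquad
|\nu(j^2h_2)|=O\Bigl(\frac{h_0h_1}{j^4h_2^2}\Bigr)=O(L^{-10}j^{-4}).
\]
Thus $\sum_j|\nu(j^2h_2)|\,j^2h_2=O(L^{-3}h_0)$. The positive and negative parts of $\nu$ have the same mass, $1+o(1)$. Normalize them to obtain $\nyes$ and $\nno$, respectively.
\end{proof}

An input has the form $(t,a,y)$. Here $t\in\{0,1\}^{2k}$ is a \emph{seed}, $y\in\{0,1\}^n$ is the \emph{data}, and $a\in\{0,1\}^\ell$. We choose an even $\ell=O(\log k)$ such that the set $\cA$ of strings of weight $\ell/2$ has size between $k^9$ and $k^{10}$. Elements of $\cA$ are \emph{addresses}. For $\nu\in\{\nyes,\nno\}$ we draw an instance as follows, making all choices independently.

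\paragraph{The function.} Put each $i\in[n]$ in the \emph{pool} $Z$ with probability $\varrho$. Draw $x_i\sim\nu$, and let $\pi_i=\sin^2\sqrt{x_i}$. Then $(1-o(1))x_i\le\pi_i\le x_i$. For each address $a$, draw a set $Q_a^*$ containing each $i$ with probability $\gamma$, a set $E_a^*$ containing each $i$ with probability $\pi_i$, and a uniform string $u_a\in\{0,1\}^n$. Let
\[
Q_a=Q_a^*\cap Z,\qquad E_a=E_a^*\setminus Z,\qquad G_a=\{i\in E_a:u_{a,i}=0\}.
\]
The decoys are $Q_a$ and the gate variables are $G_a$. Define $f(t,a,y)=0$ if $|a|<\ell/2$, and $f(t,a,y)=1$ if $|a|>\ell/2$. For $a\in\cA$ define
\begin{equation}\label{eq:f}
f(t,a,y)=\bigvee_{\substack{i\in Q_a\\u_{a,i}=0}}y_i\;\vee\;\Biggl(\bigwedge_{\substack{i\in Q_a\\u_{a,i}=1}}y_i\;\wedge\;\Bigl[\sum_{i\in G_a}y_i\ge w/4\Bigr]\Biggr).
\end{equation}
This function is monotone and does not depend on $t$.

\paragraph{The distribution.} An \emph{example} for address $a$ is a pair $(y,\beta)$ drawn as follows. The label $\beta$ is a uniform bit. We set $y_i=u_{a,i}$ for $i\in Q_a$, and $y_i=u_{a,i}\oplus\beta$ for $i\in E_a$; the other bits of $y$ are uniform. For each seed $t$, draw a uniform address $a^t$ and an example $(y^t,\beta^t)$ for it. Let $\cD$ be uniform on the points $(t,a^t,y^t)$. Hadamard gates followed by one call to the oracle $t\mapsto(a^t,y^t)$ form a clean sampler for $\cD$, and this is the sampler we give to the tester.

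\begin{lem}\label{lem:valid}
With probability $1-o(1)$, the function $f$ is a $k$-junta if $\nu=\nyes$, and is $1/3$-far from $k$-juntas under $\cD$ if $\nu=\nno$.
\end{lem}

\begin{proof}
A relevant variable is an address bit, or lies in $Z$, or has $\pi_i\ne0$. For $\nyes$, with probability $1-o(1)$ there are $k/2+o(k)$ of these, by Lemma~\ref{lem:priors}(b).

Let $\nu=\nno$. The following hold with probability $1-o(1)$. By Chernoff bounds, $|G_a|\ge w/4$ for all $a$, so $f$ equals the label on every example. By Hoeffding's inequality, each $i$ lies in $E_a$ for at most a $\pi_i+k^{-2}$ fraction of the addresses. By Lemma~\ref{lem:priors}(c) and Markov's inequality, the $x_i$ exceeding $w/n$ have sum $o(1)$. Since $kw/n=o(1)$, it follows that every set of $k$ data variables meets $E_a$ for only an $o(1)$ fraction of the addresses.

Fix such an $f$ and a $k$-junta $h$. If no variable of $h$ lies in $E_a$, then the value of $h$ on an example for $a$ is independent of its label. Hence $h$ errs at each seed with probability $1/2-o(1)$, independently over the $2^{2k}$ seeds. By Hoeffding's inequality, it errs on less than a third of them with probability $\exp(-\Omega(2^{2k}))$. There are only $\exp(O(2^k))$ juntas, so a union bound completes the proof.
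\end{proof}

\subsection{Removing the sampler}

In the \emph{anchored game}, an algorithm is told one independent example $(y_a,\beta_a)$ for every address $a$, called the \emph{anchor} of $a$. It may query $f$ but has no sampler.

\begin{lem}\label{lem:anchored}
Some $q$-query algorithm in the anchored game distinguishes $\nyes$ from $\nno$ with advantage at least $1/3-o(1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:valid}, the tester has this advantage in the original game. Fix all choices made in drawing $f$. The values of the oracle $t\mapsto(a^t,y^t)$ are then independent and identically distributed. By Theorem~\ref{thm:sr}, we may replace the oracle by one built from $k^4$ independent values, changing the acceptance probability by $o(1)$. These values have distinct addresses, except with probability at most $1/k$. So we can simulate the new oracle by choosing $k^4$ distinct random addresses and using their anchors.
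\end{proof}

Fix this algorithm. Because $u_a$ is uniform, the anchors are uniformly distributed and independent of $Z$, of the $x_i$, and of the sets $Q_a^*$ and $E_a^*$. The anchor determines $u_a$ on $Q_a\cup E_a$; in particular, $G_a=\{i\in E_a:y_{a,i}=\beta_a\}$.

We describe a query at address $a$ by the set $S$ of data bits in which it differs from $y_a$. Let $\Pi_T$ be the indicator of $Q_a\cap T=\emptyset$, and let $\Theta$ be the value of the threshold in~\eqref{eq:f} at the queried point. The answer to the query $(a,S)$ is
\begin{equation}\label{eq:answer}
1-\Pi_{S\setminus y_a}+\Pi_S\,\Theta .
\end{equation}

\subsection{The pool cannot be learned}

Let $s_0=k/(100L^6)$. Call $S$ \emph{small} if $|S|\le s_0$. Call it a \emph{master key} if it is not small and $|S\cap Z|<\varrho s_0/2$. Let $f'$ be obtained by replacing $\Theta$ with $\beta_a$ in~\eqref{eq:answer} whenever $S$ is a master key.

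\begin{lem}\label{lem:master}
For either choice of $\nu$, replacing $f$ by $f'$ changes the acceptance probability by $o(1)$.
\end{lem}

\begin{proof}
Fix the anchors and all the sets $Q_a^*$ and $E_a^*$, leaving only $Z$ random. With probability $1-o(1)$, we have $|Q_a^*|\le2\gamma n$ and $|E_a^*|\le2w$ for all $a$. Then a query to $f$ can be simulated to within $k^{-3}$ using $O(\sqrt{\gamma n}\,L+w)$ queries to the bits of $Z$: run two Grover searches in $Q_a^*$ with small error, read the bits in $E_a^*$, and uncompute. The whole simulation makes $d=O(qk^{1/4}L^{5/2})=O(k/L^{12})$ queries to $Z$.

Stop the simulation just before one of the queries to $f$. Let $\psi_S(Z)$ be the component of the state in which that query has difference set $S$. Its entries are polynomials of degree at most $d$ in the bits of $Z$~\cite{BBC01}. Expand them in the orthonormal $\varrho$-biased Fourier basis $\{\chi_T\}$, which satisfies $\chi_T^2\le\varrho^{-|T|}$. As in~\cite{FGGS99}, the Cauchy--Schwarz inequality gives, for every $Z$,
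\[
\|\psi_S(Z)\|^2\le\Bigl(\sum_{|T|\le d}\varrho^{-|T|}\Bigr)\,\E\|\psi_S\|^2\le(1+n/\varrho)^d\;\E\|\psi_S\|^2 .
\]
By the Chernoff bound, a fixed $S$ is a master key with probability at most $e^{-\varrho s_0/8}$. Summing over $S$, the expected weight of master keys in this query is at most
\[
(1+n/\varrho)^d\,e^{-\varrho s_0/8}=\exp\bigl(O(k/L^{11})-\Omega(k/L^9)\bigr),
\]
which is negligible. In the true run, the expected norm of the component on master keys is therefore $O(k^{-2})$ at each query. Now apply Lemma~\ref{lem:bbbv}.
\end{proof}

\subsection{The gates are seen slowly}

Fix $i\in[n]$, the pool, the anchors, and the values $x_j$ for $j\ne i$. Call these data \emph{typical} if $|Z|\le k$ and, for every address $a$,
\begin{equation}\label{eq:typical}
\sum_{j\notin Z\cup\{i\}:\ y_{a,j}=\beta_a}\pi_j\ge0.45\,w .
\end{equation}
Let $p(\alpha)$ be the probability of accepting with oracle $f'$, over the random sets $Q_a$ and $E_a$, when $\pi_i=\sin^2\alpha$. Put
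\[
N_0=\frac{\gamma\varrho s_0}4=\frac{\sqrt k}{800L^9},\qquad H=k^{1/4}L,\qquad b=\frac{2H}{N_0}=\frac{1600L^{10}}{k^{1/4}}.
\]
The polynomial method alone shows that $p$ has bandwidth $O(q)$. The decoys reduce this by a factor of about $k^{1/4}$.

\begin{lem}\label{lem:band}
For typical data, $p$ is within a negligible distance, uniformly on $\mathbb R$, of a function of bandwidth $2qb$.
\end{lem}

\begin{proof}
If $i\in Z$ then $p$ is constant, so assume $i\notin Z$. We purify the random sets, as in Zhandry's recording technique~\cite{Zha19}. Each address $a$ gets three registers.
\begin{itemize}\itemsep0pt
\item $\mathsf Q_a$ has a qubit for each $j\in Z$, recording whether $j\in Q_a$. The qubit starts in $\sqrt{1-\gamma}\ket0+\sqrt\gamma\ket1$.
\item $\mathsf E_a$ has a qubit for each $j\notin Z\cup\{i\}$, recording whether $j\in E_a$. The qubit starts in $\sqrt{1-\pi_j}\ket0+\sqrt{\pi_j}\ket1$.
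\item $\mathsf X_a$ is one qubit, recording whether $i\in E_a$. It starts in $e^{\alpha\kappa}\ket0$, where $\kappa=\ket1\bra0-\ket0\bra1$.
\end{itemize}
We call the initial states of $\mathsf Q_a$ and $\mathsf E_a$ their \emph{vacua}. The observable $N$ counts the qubits of $\mathsf Q_a$ that are orthogonal to their initial state. Let $F$ project onto the subspace where $\mathsf E_a$ is in its vacuum and $N<N_0$.

The quantities $\Pi_T$ and $\Theta$ are now diagonal projectors. By~\eqref{eq:answer}, the query $(a,S)$ acts on the registers of $a$ as $O^\flat+\Delta$, where
\[
O^\flat=-I+2\Pi_{S\setminus y_a}-2\beta_a\Pi_S,\qquad
\Delta=\begin{cases}0&\text{if $S$ is a master key,}\\2\Pi_S(\beta_a-\Theta)&\text{otherwise.}\end{cases}
\]
Two claims describe these operators.

\begin{clm}\label{clm:delta}
The norm $\|\Delta F\|$ is negligible.
\end{clm}

Suppose first that $S$ is small, and let $G'=G_a\setminus\{i\}$. If $|G'|\ge0.4w$ and $|S\cap G'|\le0.1w$, then $\Theta=\beta_a$ for both values of $\mathsf X_a$. In the vacuum of $\mathsf E_a$, the mean of $|G'|$ is at least $0.45w$ by~\eqref{eq:typical}, and the mean of $|S\cap G'|$ is at most $s_0L^8/k=w/100$. So the two conditions hold except with probability $e^{-\Omega(w)}$, and the claim follows in this case.

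Suppose next that $S$ is neither small nor a master key. Then $T=S\cap Z$ has size at least $\varrho s_0/2$. The projector $\Pi_S$ forces the qubits in $T$ into the state $\ket{0^T}$. In that state, their contribution $N_T$ to $N$ is binomial with parameters $|T|$ and $\gamma$, so its mean is at least $2N_0$. Since $N\ge N_T$, we get $\|\Pi_SF\|^2\le\Pr[N_T<N_0]\le e^{-N_0/4}$. This proves Claim~\ref{clm:delta}.

\begin{clm}\label{clm:flat}
The operator $O^\flat$ is within negligible distance of an operator $\widetilde O^\flat$ on $\mathsf Q_a$ that changes $N$ by at most $2H$.
\end{clm}

It suffices to treat $\Pi_T=\ket{0^T}\bra{0^T}\otimes I$ for $T\subseteq Z$. In the state $\ket{0^T}$, the observable $N_T$ is binomial with mean at most $\gamma k=\sqrt k$. It deviates from its mean by more than $H$ with probability $e^{-\Omega(L^2)}$. Delete those components from the vector $\ket{0^T}$. The resulting operator changes $N_T$ by at most $2H$ and does not act on the other qubits. This proves Claim~\ref{clm:flat}.

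\medskip
Let $O$ be the full query operator. Define $\widetilde O$ by replacing each block $O^\flat+\Delta$ with $\widetilde O^\flat+F^\perp\Delta F^\perp$. As $\Delta$ is Hermitian, the two claims show that $\|\widetilde O-O\|$ is negligible. So the squared norm $\widetilde p(\alpha)$ of the accepting component, computed with $\widetilde O$ in place of $O$, is within a negligible distance of $p(\alpha)$ for all $\alpha$.

It remains to bound the bandwidth of $\widetilde p$. We move the dependence on $\alpha$ from the initial state into the queries. On $\mathsf Q_a\mathsf E_a$ define $\Phi_a=(1-N/N_0)F$, and let
\[
V_\alpha=\bigotimes_{a\in\cA}\exp(\alpha\,\Phi_a\otimes\kappa),
\]
where $\kappa$ acts on $\mathsf X_a$. On the vacua we have $\Phi_a=1$. Hence the initial state is $V_\alpha$ applied to a state that does not depend on $\alpha$. The unitary $V_\alpha$ commutes with all the operations of the algorithm other than its queries. Therefore $\widetilde p(\alpha)$ is also obtained by starting from that fixed state and using $V_\alpha^{-1}\widetilde OV_\alpha$ for each query.

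Consider the block of $(a,S)$ in this operator. The term $F^\perp\Delta F^\perp$ is unchanged by the conjugation, because $\Phi_a$ vanishes on the range of $F^\perp$. Let $\Lambda_\mu$ be the spectral projectors of $\Phi_a$. The other term becomes
\[
\sum_{\mu,\mu'}\Lambda_\mu\widetilde O^\flat\Lambda_{\mu'}\otimes e^{\alpha(\mu'-\mu)\kappa}.
\]
The operator $\widetilde O^\flat$ does not act on $\mathsf E_a$, and it changes $N$ by at most $2H$. So only terms with $|\mu-\mu'|\le2H/N_0=b$ are non-zero. The eigenvalues of $\kappa$ are $\pm\mathrm i$, so every entry of $V_\alpha^{-1}\widetilde OV_\alpha$ has bandwidth $b$. The final amplitudes then have bandwidth $qb$, and $\widetilde p$ has bandwidth $2qb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the oracle $f'$, and switch the distributions of $x_1,\dots,x_n$ from $\nyes$ to $\nno$ one at a time. Consider the step that switches $x_i$. The sum in~\eqref{eq:typical} has independent terms bounded by $L^8/k$, and mean $(1/2+o(1))w$ by Lemma~\ref{lem:priors}(a). Hence the other data are typical except with negligible probability. Fix typical data.

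Let $\widetilde p$ be the function from Lemma~\ref{lem:band}. Since $p$ is even, we may replace $\widetilde p$ by its even part. We have $|\widetilde p|\le2$ on $\mathbb R$. Under either distribution, $\alpha=\sqrt{x_i}$ is at most $L^4/\sqrt k$, and
\[
2qb\cdot L^4/\sqrt k\le3200/L\le1 .
\]
By Bernstein's inequality, on this range $\widetilde p$ differs from its Taylor polynomial of degree $2L+1$ at $0$ by at most $2/(2L+2)!$, which is negligible. That polynomial is even, so it is a polynomial of degree at most $L$ in $x_i=\alpha^2$. By Lemma~\ref{lem:priors}(a), it has the same expectation under $\nyes$ and $\nno$.

Thus each of the $n$ steps changes the acceptance probability negligibly, and the algorithm has advantage $o(1)$ with oracle $f'$. By Lemma~\ref{lem:master}, the same is true with oracle $f$. This contradicts Lemma~\ref{lem:anchored}.
\end{proof}

\section{Conclusion and open problems}

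The quadratic quantum speed-up for group testing holds for every monotone test. The quadratic speed-up for junta testing, in contrast, does not hold for every distribution: the exponent rises from $1/2$ to at least $3/4$, and to exactly $3/4$ for monotone functions. We leave three questions open.

\begin{enumerate}
\item {\bf General functions.} Is there a distribution-free tester with $k^{1-\Omega(1)}$ queries for all $f$? Lemma~\ref{lem:russo} uses monotonicity in an essential way. Without it, amplitude can also leave the negative region by losing an element, and such terms appear with opposite signs on the two sides of~\eqref{eq:russo}.

\item {\bf Minimal certificates.} Our certificates contain only relevant variables, but need not be minimal under inclusion. Can a minimal one be found with $\tO(\sqrt k)$ queries? This would give a quadratic speed-up for finding a maximal independent set in any independence system.

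\item {\bf Dependence on $\eps$.} Theorem~\ref{thm:lower} concerns constant $\eps$. We have not determined the optimal dependence on $\eps$, nor tried to optimize the logarithmic factors.
\end{enumerate}

\begin{thebibliography}{99}\itemsep0pt\small

\bibitem{ABRW16} A.~Ambainis, A.~Belovs, O.~Regev, and R.~de Wolf. Efficient quantum algorithms for (gapped) group testing and junta testing. In \emph{Proc.\ SODA}, 2016. arXiv:1507.03126.

\bibitem{BGY26} J.~Bao, M.~Gao, and P.~Yao. Optimal quantum junta testing. arXiv:2609.37926, 2026.

\bibitem{BBC01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J.\ ACM}, 48(4), 2001.

\bibitem{Bel15} A.~Belovs. Quantum algorithms for learning symmetric juntas via the adversary bound. \emph{Computational Complexity}, 24(2), 2015.

\bibitem{Bel19} A.~Belovs. Quantum algorithm for distribution-free junta testing. In \emph{Proc.\ CSR}, 2019. arXiv:1903.08462.

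\bibitem{BJY24} A.~Belovs, S.~Jeffery, and D.~Yolcu. Taming quantum time complexity. \emph{Quantum}, 8, 2024.

\bibitem{BBBV97} C.~Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J.\ Comput.}, 26(5), 1997.

\bibitem{Bla09} E.~Blais. Testing juntas nearly optimally. In \emph{Proc.\ STOC}, 2009.

\bibitem{BKLT22} G.~Blanc, C.~Koch, J.~Lange, and L.-Y.~Tan. The query complexity of certification. In \emph{Proc.\ STOC}, 2022.

\bibitem{Boa54} R.~P.~Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics}, 305, 2002.

\bibitem{Bsh19} N.~H.~Bshouty. Almost optimal distribution-free junta testing. In \emph{Proc.\ CCC}, 2019.

\bibitem{BKT20} M.~Bun, R.~Kothari, and J.~Thaler. The polynomial method strikes back: tight quantum query bounds via dual polynomials. \emph{Theory of Computing}, 16, 2020.

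\bibitem{CDF02} A.~Childs, E.~Deotto, E.~Farhi, J.~Goldstone, S.~Gutmann, and A.~Landahl. Quantum search by measurement. \emph{Phys.\ Rev.\ A}, 66, 2002.

\bibitem{CG04} H.~Chockler and D.~Gutfreund. A lower bound for testing juntas. \emph{Inf.\ Process.\ Lett.}, 90(6), 2004.

\bibitem{CR24} J.~Cunningham and J.~Roland. Eigenpath traversal by Poisson-distributed phase randomisation. In \emph{Proc.\ TQC}, 2024.

\bibitem{Dam06} P.~Damaschke. Threshold group testing. In \emph{General Theory of Information Transfer and Combinatorics}, LNCS 4123, 2006.

\bibitem{FGGS99} E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. \emph{Phys.\ Rev.\ A}, 60, 1999.

\bibitem{HK07} S.~Halevy and E.~Kushilevitz. Distribution-free property-testing. \emph{SIAM J.\ Comput.}, 37(4), 2007.

\bibitem{KMSS26} C.~Kayal, F.~Magniez, S.~Sen, and D.~Szab\'o. Quantum query lower bounds from classical moment matching. arXiv:2611.05117, 2026.

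\bibitem{KWH95} P.~Kwiat, H.~Weinfurter, T.~Herzog, A.~Zeilinger, and M.~Kasevich. Interaction-free measurement. \emph{Phys.\ Rev.\ Lett.}, 74, 1995.

\bibitem{LL16} C.~Y.-Y.~Lin and H.-H.~Lin. Upper bounds on quantum query complexity inspired by the Elitzur--Vaidman bomb tester. \emph{Theory of Computing}, 12, 2016.

\bibitem{LCSSX18} Z.~Liu, X.~Chen, R.~Servedio, Y.~Sheng, and J.~Xie. Distribution-free junta testing. In \emph{Proc.\ STOC}, 2018.

\bibitem{Mar74} G.~Margulis. Probabilistic characteristics of graphs with large connectivity. \emph{Problemy Peredachi Informatsii}, 10(2), 1974.

\bibitem{Rus81} L.~Russo. On the critical percolation probabilities. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete}, 56, 1981.

\bibitem{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann.\ Statist.}, 47(2), 2019.

\bibitem{Zha12} M.~Zhandry. How to construct quantum random functions. In \emph{Proc.\ FOCS}, 2012.

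\bibitem{Zha19} M.~Zhandry. How to record quantum queries, and applications to quantum indifferentiability. In \emph{Proc.\ CRYPTO}, 2019.

\end{thebibliography}

\end{document}
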